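# A one-dimensional representation of the integrated double-emission eikonal function for two massive emitters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reduce the integrated double-emission eikonal functions of two massive emitters, with arbitrary velocities and relative angle, to explicit one-dimensional integrals of classical polylogarithms. The result covers gluon and quark pairs through $O(\varepsilon^0)$ and removes the Monte-Carlo integration from this ingredient of the nested soft-collinear subtraction scheme.

## 1 Introduction

The nested soft-collinear subtraction scheme [1] requires integrals of the double-soft eikonal functions with an upper bound on the energy of each soft parton. They are known analytically for two massless emitters [2], for back-to-back massive emitters with equal velocities [3], and for one massive and one massless emitter [4].

The general massive case was treated by Long, Melnikov and Pikelner [5]. They obtained the $1/\varepsilon$ poles analytically. Their finite part contains remainders that are integrated by Monte-Carlo methods over an energy ratio and two directions, with per-mille precision. To our knowledge, this is still the best available result. The analytic calculation of Ref. [6] constrains the *total* soft momentum, and Refs. [7–9] also concern other measurements.

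In this paper we perform all integrations but one analytically. The key observation is that the energy ordering can be absorbed, exactly in $\varepsilon$, into a single hypergeometric kernel. The remaining integration runs along the sides of the hyperbolic triangle formed by the two emitters and the laboratory frame.

Several of our tools are known. These are the geometric reading of Feynman parameters [10], conformal integrals on the light cone [11], single-emission angular integrals [12, 13], integration over a soft pair at fixed total momentum [7], and the removal of one integration by parts [14].

Section 2 fixes the notation, and Section 3 collects single-emission integrals. The correlated emissions are computed in Section 4. Section 5 assembles the result and compares it with Ref. [5], and Section 6 concludes. Two appendices contain auxiliary integrals.

## 2 Conventions

We write $d=4-2\varepsilon$, $n=1-2\varepsilon$, $L=\ln 2$, and introduce the unit vectors $u=p_i/m_i$, $w=p_j/m_j$, $P=(1,\vec 0)$. For soft momenta $k_{1,2}$ we set

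$$a_r=u\cdot k_r,\quad b_r=w\cdot k_r,\quad a_{12}=a_1+a_2,\quad b_{12}=b_1+b_2,$$
$$s=k_1\cdot k_2,\quad c=u\cdot w,\quad R=a_1b_2+a_2b_1 .$$

The eikonal functions [15, 16], in the form used in Ref. [5], are

$$\mathcal I_{uw}=\frac{R-cs}{s^2a_{12}b_{12}},$$

$$\begin{aligned}\mathcal S_{uw}={}&\frac{(1-\varepsilon)R}{s^2a_{12}b_{12}}-\frac{c^2}{2a_1a_2b_1b_2}\Big(2-\frac{R}{a_{12}b_{12}}\Big)\\&+\frac cs\Big[\frac{R}{a_1a_2b_1b_2}-\frac1{a_{12}b_{12}}\Big(2+\frac{R^2}{2a_1a_2b_1b_2}\Big)\Big]+\mathcal S^m_{uw}+\mathcal S^m_{wu},\\
\mathcal S^m_{uw}={}&\frac{c\,b_{12}}{2a_1a_2b_1b_2a_{12}}-\frac1{2s\,a_{12}b_{12}}\Big(\frac{b_1^2}{a_1b_2}+\frac{b_2^2}{a_2b_1}\Big).\end{aligned}\tag{2.1}$$

For any function of the two emitters we define

$$\widetilde F=2F(u,w)-F(u,u)-F(w,w).\tag{2.2}$$

The subtraction scheme needs the integrals of $\Xi=\widetilde{\mathcal S}$ and $\Xi=\widetilde{\mathcal I}$ over $k_2^0<k_1^0<E_{\max}$, with the measure $d^{d-1}k/(2k^0(2\pi)^{d-1})$ for each parton. They equal $-\frac14N_\varepsilon^2E_{\max}^{-4\varepsilon}\,\mathcal O[\Xi]$, where $N_\varepsilon=\Omega^{(d-1)}/(2(2\pi)^{d-1})$ and

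$$\mathcal O[X]=\frac1{2\varepsilon}\int_0^\infty d\omega\,\omega^{1-2\varepsilon}\max(1,\omega)^{4\varepsilon}\,\big\langle X(k_1,\omega k_2)\big\rangle .\tag{2.3}$$

Here $k_{1,2}$ have unit energy, and brackets denote normalized angular averages. The regions $\omega<1$ and $\omega>1$ correspond to the two energy orderings, so $\mathcal O$ is unchanged by the relabelling $1\leftrightarrow2$. The quantities $\mathcal O_{GG}=\mathcal O[\widetilde{\mathcal S}]$ and $\mathcal O_{QQ}=\mathcal O[\widetilde{\mathcal I}]$ are those tabulated in Ref. [5].

Using $a_1/(a_2a_{12})=1/a_2-1/a_{12}$ and its analogues, we find, up to this relabelling,

$$\begin{aligned}\mathcal S_{uw}\simeq{}&(1-\varepsilon)\mathcal I_{uw}-\frac{(3+\varepsilon)c}{s\,a_{12}b_{12}}-\frac{c^2}{2a_1a_2b_1b_2}-\frac{c^2}{a_1b_1a_{12}b_{12}}\\&+\big[X_C+X_T+X_M+(u\leftrightarrow w)\big],\end{aligned}\tag{2.4}$$

$$X_C=\frac c{s\,b_1}\Big(\frac1{a_{12}}+\frac1{2a_2}\Big),\qquad X_T=\frac1{a_2a_{12}b_1}\Big(\frac c{a_1}-\frac{b_2}s\Big),\qquad X_M=\frac{b_1}{s\,a_1a_{12}b_{12}} .$$

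We use $\mathcal I$ only in the combination $\widetilde{\mathcal I}$. All integrals then converge for small negative $\varepsilon$, where we are free to interchange integrations.

The kinematics is a triangle in velocity space. Its sides $\chi_u,\chi_w,\varphi$ follow from the laboratory velocities $\beta_{i,j}$ and the angle $\theta$ between them:

$$\gamma_u=\cosh\chi_u=(1-\beta_i^2)^{-1/2},\qquad \gamma_w=\cosh\chi_w=(1-\beta_j^2)^{-1/2},$$
$$c=\cosh\varphi=\gamma_u\gamma_w(1-\beta_i\beta_j\cos\theta).$$

**The side from $P$ to $u$** consists of the vectors $X=P+xu$ with $x>0$. On it, $\chi$ means $\chi_u$, and

$$z_\pm=xe^{\pm\chi},\quad r_\pm=\frac{z_\pm}{1+z_\pm},\quad Q=X^2=(1+z_+)(1+z_-),\quad\cosh\delta=\frac{\gamma_w+cx}{\sqrt Q}.\tag{2.5}$$

**The side from $u$ to $w$** consists of the unit vectors

$$u'=\frac{u\sinh(\varphi-\ell)+w\sinh\ell}{\sinh\varphi},\qquad 0<\ell<\varphi.$$

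On it, $\chi=\chi(\ell)$ is defined by $\cosh\chi=P\cdot u'$. We introduce $\sigma(\ell)$ through

$$\Delta\sinh\sigma=\frac{d\cosh\chi}{d\ell},\qquad\Delta\cosh\sigma=\sinh\chi,\qquad\Delta=\frac{\sinh\chi_u\sinh\chi_w\sin\theta}{\sinh\varphi}.\tag{2.6}$$

It follows that $d\chi/d\ell=\tanh\sigma$ and $d\sigma/d\ell=\coth\chi$. We assume $\Delta\ne0$; degenerate triangles follow by continuity. Finally, with a sign index $j=\pm$,

$$\sigma_0=\sigma(0),\quad\xi_j=\sigma+j\ell,\quad p_j=\tfrac12(\coth\chi+j),\quad\overline f=\coth\varphi\int_0^\varphi d\ell\,f(\chi(\ell)).\tag{2.7}$$

Note that $d\xi_j/d\ell=2p_j$ and $x/Q=\sum_j jp_j/(x+e^{j\chi})$.

## 3 Single emission

In averages over one parton we write $a=u\cdot k$, $b=w\cdot k$ and $a'=u'\cdot k$. An integrand of degree $-2+2\varepsilon$ in $k$ has a frame-independent average, and this degree can always be arranged by inserting powers of $P\cdot k=1$. Denominators are combined with

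$$A^{-\lambda}B^{-\nu}=\frac{\Gamma(\lambda+\nu)}{\Gamma(\lambda)\Gamma(\nu)}\int_0^\infty\frac{dx\,x^{\lambda-1}}{(B+xA)^{\lambda+\nu}} .\tag{3.1}$$

For timelike $X$ and null $k'$, the rest frame of $X$ gives

$$\langle(X\cdot k)^{-2+2\varepsilon}\rangle=(X^2)^{\varepsilon-1},\qquad\Big\langle\frac{(X\cdot k)^{-1+2\varepsilon}}{k\cdot k'}\Big\rangle=-\frac n{2\varepsilon}\frac{(X^2)^\varepsilon}{X\cdot k'} .\tag{3.2}$$

Hence $\langle1/a\rangle=n\int dx\,Q^{\varepsilon-1}$ and $\langle1/a^2\rangle=-2\varepsilon n\int dx\,xQ^{\varepsilon-1}$. Substituting $x=\sinh(\chi-y)/\sinh y$ in the first integral, and $x=Q'/2-\cosh\chi$ in the second, we obtain

$$\Big\langle\frac1a\Big\rangle=\frac{nT(\chi)}{\sinh\chi},\qquad\Big\langle\frac1{a^2}\Big\rangle=nT'(\chi),\qquad T(\chi)=\int_0^\chi dy\Big(\frac{\sinh\chi}{\sinh y}\Big)^{2\varepsilon}.\tag{3.3}$$

We define $t(\chi)=T(\chi)\coth\chi$, so that $T'=1+2\varepsilon t$ and $t(0)=1/n$. The expansion $T=\sum_k(2\varepsilon)^kT_k$ obeys $T_{k+1}'=T_k\coth\chi$. With $\eta=e^{-2\chi}$,

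$$\begin{gathered}T_0=\chi,\qquad T_1=\tfrac12\big[\chi^2+\mathrm{Li}_2(1-\eta)\big],\\ T_2=\tfrac14\big[\mathrm{Li}_3(1-\eta)-\mathrm{Li}_3(1-\eta^{-1})\big]-\tfrac16\chi^3,\qquad T_3=\int_0^\chi dy\,T_2(y)\coth y .\end{gathered}\tag{3.4}$$

The Feynman parametrization along the side $uw$ reads

$$\frac{\sinh\varphi}{ab}=\int_0^\varphi\frac{d\ell}{a'^2},\tag{3.5}$$

and it also holds with $k\to k_1+k_2$. It gives $c\langle1/(ab)\rangle=n\overline{T'}$. The iterated term in Eq. (2.4) therefore contributes $n^2(\overline{T'})^2/(4\varepsilon^2)$.

On the side $Pu$, Eq. (3.3) in the rest frame of $X$ yields

$$c\Big\langle\frac{(1+xa)^{-1+2\varepsilon}}b\Big\rangle=\frac{nQ^\varepsilon}x\,\mathcal D(x),\qquad\mathcal D(x)=\frac{cx}{\gamma_w+cx}\,t(\delta).\tag{3.6}$$

For $x\to\infty$ this gives $c\langle a^{2\varepsilon}/(ab)\rangle=nt(\varphi)$. We define

$$V(x)=t(\varphi)-\mathcal D(x),\qquad U(x)=t(\varphi)-t(\delta).\tag{3.7}$$

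Both functions are $O(1/x)$ at large $x$. At $\varepsilon=0$, partial fractions show that

$$V=\Big\langle\frac c{ab(1+xa)}\Big\rangle,\qquad U=\Big\langle\frac{c/a-\gamma_w}{b(1+xa)}\Big\rangle,\qquad\Big\langle\frac c{ab}\ln\Big(1+\frac1{xa}\Big)\Big\rangle=\int_x^\infty\frac{dx'}{x'}V(x').\tag{3.8}$$

We also need the distribution of $\tau=1/a'$ in four dimensions. In the rest frame of $u'$, with the polar axis along $P$ and polar cosine $z$, we have $\tau=\cosh\chi-z\sinh\chi$. The direction of $u$ has polar cosine $\tanh\sigma$. The azimuthal average of $1/a$ is then $\cosh\sigma/\cosh\xi$, where $\sinh\xi=\cosh\ell\sinh\sigma-z\sinh\ell\cosh\sigma$. Thus

$$\sinh\ell\,\Big\langle\frac{F}{aa'}\Big\rangle=\frac12\int_{\xi_-}^{\xi_+}d\xi\,F\equiv\langle\!\langle F\rangle\!\rangle,\qquad\tau=\frac{\Delta(\sinh\xi-\sinh\sigma_0)}{\sinh\ell}.\tag{3.9}$$

The variable $\alpha_j=e^{-j\chi}\tau$ equals $1$ at $\xi=\xi_j$ and $\eta^j$ at $\xi=\xi_{-j}$. Differentiating the first average below, and integrating the second by parts, we find

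$$\begin{aligned}\frac d{d\ell}\langle\!\langle F(\alpha_j)\rangle\!\rangle&=j\big[p_jF(1)-p_{-j}F(\eta^j)\big]-(\coth\ell+j\tanh\sigma)\langle\!\langle\alpha_jF'(\alpha_j)\rangle\!\rangle,\\
\Big\langle\frac{F(\alpha_j)}{a'^2}\Big\rangle&=jp_j\int_{\eta^j}^1d\alpha\,F=j\big[p_jF(1)-p_{-j}F(\eta^j)\big]-jp_j\int_{\eta^j}^1d\alpha\,\alpha F' .\end{aligned}\tag{3.10}$$

## 4 Correlated double emission

### 4.1 Integration over the second parton

Let $[X]_2$ denote Eq. (2.3) without the average over $k_1$, and write $a,b$ for $a_1,b_1$. We introduce $Y=u+(a_0/\omega)P$, so that $a_{12}=\omega\,Y\cdot k_2$ when $a_0=a$. Eqs. (3.1) and (3.2) give, with $X=P+xY$,

$$\Big\langle\frac1{s\,Y\cdot k_2}\Big\rangle=n\int_0^\infty dx\,\frac{(X^2)^\varepsilon}{X\cdot k_1},\qquad\Big\langle\frac1{(Y\cdot k_2)^2}\Big\rangle=-2\varepsilon n\int_0^\infty dx\,x\,(X^2)^{\varepsilon-1}.\tag{4.1}$$

We change variables by writing $P+xY=(P+x'u)/(1-x'a_0/\omega)$. In both integrals, $\omega$ then enters only through the factor $\theta(\omega-y)(1-y/\omega)^{-1-2\varepsilon}$, where $y=x'a_0$. The energy integral becomes

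$$\int_y^\infty d\omega\,(\omega-y)^{-1-2\varepsilon}\max(1,\omega)^{4\varepsilon}\equiv-\frac{H(y)}\varepsilon .\tag{4.2}$$

We have $H(0)=1$, and rescaling $\omega$ gives

$$yH'=2\varepsilon G,\qquad G=H-\theta(1-y)(1-y)^{-2\varepsilon}.$$

Therefore

$$H(y)=\begin{cases}{}_2F_1(-2\varepsilon,2\varepsilon;1-2\varepsilon;y),&y<1,\\ \Gamma_\varepsilon\,y^{2\varepsilon},&y>1,\end{cases}\qquad\Gamma_\varepsilon=\frac{\Gamma^2(1-2\varepsilon)}{\Gamma(1-4\varepsilon)} .\tag{4.3}$$

The following formulas are exact in $\varepsilon$:

$$\begin{aligned}\Big[\frac1{s\,a_{12}}\Big]_2&=-\frac n{2\varepsilon^2}\int_0^\infty dx\,\frac{Q^\varepsilon H(xa)}{1+xa},&\Big[\frac1{s\,a_2}\Big]_2&=-\frac n{2\varepsilon^2}\int_0^\infty dx\,\frac{Q^\varepsilon}{1+xa},\\
\Big[\frac1{a_{12}^2}\Big]_2&=\frac n\varepsilon\int_0^\infty dx\,xQ^{\varepsilon-1}H(xa),&\Big[\frac1{s\,a_{12}^2}\Big]_2&=\frac n{\varepsilon a}\int_0^\infty dx\,\frac{Q^\varepsilon G(xa)}{1+xa}.\end{aligned}\tag{4.4}$$

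The two formulas on the right follow from the first one by setting $a_0=0$ and by applying $-\partial/\partial a_0$, respectively.

To isolate the soft singularity, which sits at $y\to\infty$, we write $H=\Gamma_\varepsilon y^{2\varepsilon}+H_1$, where

$$H_1=\theta(1-y)\big[-2\varepsilon\ln y+\varepsilon^2\big(4\zeta_2-4\,\mathrm{Li}_2(y)-2\ln^2y\big)+O(\varepsilon^3)\big].\tag{4.5}$$

Below we omit terms that contribute to $\mathcal O$ at order $\varepsilon$. Functions without a pole in front of them are evaluated at $\varepsilon=0$.

### 4.2 The term $X_C$

Eq. (4.4) gives

$$\Sigma_C\equiv\mathcal O[X_C]=-\frac{nc}{2\varepsilon^2}\int_0^\infty dx\,Q^\varepsilon\Big\langle\frac{\Gamma_\varepsilon(xa)^{2\varepsilon}+\frac12+H_1(xa)}{b(1+xa)}\Big\rangle .$$

For the first two terms in the numerator we use two cases of Eq. (3.1),

$$\frac{a^{2\varepsilon}}{1+x'a}=-2\varepsilon\int_{x'}^\infty dx\,\frac{(x-x')^{-1-2\varepsilon}}{(1+xa)^{1-2\varepsilon}},\qquad\frac1{1+x'a}=-2\varepsilon\int_0^{x'}dx\,\frac{x'^{2\varepsilon}(x'-x)^{-1-2\varepsilon}}{(1+xa)^{1-2\varepsilon}} .$$

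By Eq. (3.6), these terms contribute $-\frac{n^2}{2\varepsilon^2}\int\frac{dx}xQ^{2\varepsilon}\mathcal K\mathcal D$, where

$$Q^\varepsilon\mathcal K(x)=-2\varepsilon\int_0^1\frac{dy}{(1-y)^{1+2\varepsilon}}\Big[\Gamma_\varepsilon y^{2\varepsilon}Q(xy)^\varepsilon+\frac{Q(x/y)^\varepsilon}{2y}\Big].\tag{4.6}$$

Appendix A shows that $\mathcal K(\infty)=2-48\zeta_3\varepsilon^3+O(\varepsilon^4)$ and

$$\mathcal K=2+\frac\varepsilon2\ln(r_+r_-)+\varepsilon^2\Big[2\,\mathrm{Li}_2(r_+)+2\,\mathrm{Li}_2(r_-)-4\zeta_2-\frac14\ln^2\frac{r_+}{r_-}\Big]+O(\varepsilon^3).\tag{4.7}$$

The pole from $x\to\infty$ is extracted by subtracting $\frac12\mathcal K(\infty)t(\varphi)(r_++r_-)$ from $\mathcal K\mathcal D$. The subtraction term is integrated using

$$\int_0^\infty\frac{dx}x(r_++r_-)Q^{2\varepsilon}=-\frac1{2\varepsilon}.$$

In the $H_1$ term we integrate over $y=xa$ and expand $Q(y/a)^\varepsilon$. The zeroth order involves $\int_0^1dy\,H_1/(1+y)=\varepsilon\zeta_2-\varepsilon^2\zeta_3/2$. The first order gives the finite contribution

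$$\sum_j\int_0^1\frac{dy\,\ln y}{1+y}\Big\langle\frac c{ab}\ln\Big(1+\frac{ye^{j\chi}}a\Big)\Big\rangle .$$

We insert Eq. (3.8) and integrate over $y$. Altogether,

$$\begin{aligned}\Sigma_C={}&n^2\Big(\frac1{4\varepsilon^3}-6\zeta_3\Big)t(\varphi)-n^2\Big(\frac{\zeta_2}{2\varepsilon}-\frac{\zeta_3}4\Big)\overline{T'}\\&+\int_0^\infty\frac{dx}x\Big\{-\frac{n^2Q^{2\varepsilon}}{2\varepsilon^2}\big[\mathcal K\mathcal D-(r_++r_-)t(\varphi)\big]+V\big[h(z_+)+h(z_-)\big]\Big\},\end{aligned}\tag{4.8}$$

where $\mathcal K$ is truncated after $\varepsilon^2$ and

$$h(z)=\theta(z-1)\big[\ln z\,\ln(1+1/z)-\mathrm{Li}_2(-1/z)-\zeta_2/2\big].$$

### 4.3 The term $X_T$

We write $1/(a_2a_{12})=(1/a_2-1/a_{12})/a_1$. We then need $\langle1/Y\cdot k_2\rangle=n\int dx\,(X^2)^{\varepsilon-1}$ and

$$\Big\langle\frac{b_2}{s\,Y\cdot k_2}\Big\rangle=n\int_0^\infty dx\Big[\frac{(X\cdot w)(X^2)^{\varepsilon-1}}{X\cdot k_1}-\frac{b\,(X^2)^\varepsilon}{2\varepsilon(X\cdot k_1)^2}\Big].$$

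The last formula follows by applying $w\cdot\partial_X$ to Eq. (3.2). After the change of variables of Section 4.1, the energy integral is

$$\int_0^\infty d\omega\,\omega^{-2\varepsilon}\max(1,\omega)^{4\varepsilon}\big[1-\theta(\omega-y)(1-y/\omega)^{-2\varepsilon}\big]=2\int_0^ydy'H(y')\equiv2y\hat H(y),$$

as one checks by differentiation.

The term with $(X\cdot k_1)^{-2}$ contributes to $[X_T]_2$ a quantity independent of $w$, which cancels in Eq. (2.2). The rest is

$$\Sigma_T=\frac n\varepsilon\int_0^\infty dx\,xQ^{\varepsilon-1}\Big\langle\frac{c/a-\gamma_w}b\,\frac{\hat H(xa)}{1+xa}\Big\rangle .\tag{4.9}$$

This integral has no pole other than the explicit one. Since $\hat H=1+2\varepsilon\,\theta(y-1)(\ln y-1+1/y)+O(\varepsilon^2)$, we have

$$\frac{\hat H(y)}{1+y}=(1+y)^{-1+2\varepsilon}+\varepsilon\,g(1/y)+O(\varepsilon^2),$$
$$g(z)=-\frac{2z}{1+z}\big[\ln(1+z)-\theta(z-1)\ln z+\theta(1-z)(1-z)\big].$$

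For the first term we use $c/a-\gamma_w=c(1+xa)/a-X\cdot w$. Eqs. (3.6) and (3.8) then give

$$\Big\langle\frac{c/a-\gamma_w}{b(1+xa)^{1-2\varepsilon}}\Big\rangle=nQ^\varepsilon U+\varepsilon\,t(\varphi)\ln(r_+r_-)+2\varepsilon\int_x^\infty\frac{dx'}{x'}V+O(\varepsilon^2).$$

For the second term, partial fractions and the substitution $x\to e^{j\chi}/(ax)$ give

$$\int_0^\infty dx\,\frac xQ\,g\Big(\frac1{xa}\Big)=\sum_jjp_j\int_0^\infty\frac{dx}x\,\frac{g(z_{-j})}{1+xa},$$

so that the angular average produces $U$. Finally, $\int_0^xdx'\,x'/Q=\sum_jjp_j\ln(1+z_{-j})$. We obtain

$$\Sigma_T=\int_0^\infty\frac{dx}x\Big\{r_+r_-\Big[\frac{n^2}\varepsilon Q^{2\varepsilon}U+t(\varphi)\ln(r_+r_-)\Big]+\sum_jjp_j\big[2V\ln(1+z_{-j})+U\,g(z_{-j})\big]\Big\}.\tag{4.10}$$

### 4.4 The ladder term

In $-c^2/(a_1b_1a_{12}b_{12})$ we apply Eq. (3.5) to $1/(a_{12}b_{12})$. We then split

$$\frac{\sinh\varphi}{ab}=\frac{\sinh\ell}{aa'}+\frac{\sinh(\varphi-\ell)}{a'b}.$$

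The integral becomes $\Sigma_L(u,w)+\Sigma_L(w,u)$, where

$$\Sigma_L=-\coth^2\!\varphi\int_0^\varphi d\ell\,\sinh\ell\,\Big\langle\frac{[1/a_{12}'^2]_2}{aa'}\Big\rangle .$$

Eqs. (4.4), (4.5) and (A.2) give

$$\Big[\frac1{a_{12}'^2}\Big]_2=-n\,a'^{2\varepsilon}\,\mathcal R(\chi)-2\sum_jjp_j\,\mathrm{Li}_2(-\alpha_j),\qquad\mathcal R=\frac1{4\varepsilon^2}+\frac{t(\chi)}\varepsilon+\chi^2+\zeta_2 .\tag{4.11}$$

The singular term is averaged exactly, because $\sinh\ell\,\langle a'^{2\varepsilon}/(aa')\rangle=nT(\ell)$.

The finite term leads to $\sum_jj\int d\xi_j\,\langle\!\langle\mathrm{Li}_2(-\alpha_j)\rangle\!\rangle$. This average vanishes at $\ell=0$, so we integrate by parts and use Eq. (3.10):

$$\begin{aligned}\Sigma_L=\coth^2\!\varphi\int_0^\varphi d\ell\,\Big\{&n^2T(\ell)\mathcal R(\chi)\\&+\sum_j\big[\xi_j(\varphi)-\xi_j\big]\Big[(j\coth\ell+\tanh\sigma)A_j-\frac{\zeta_2}2p_j-p_{-j}\mathrm{Li}_2(-\eta^j)\Big]\Big\}.\end{aligned}\tag{4.12}$$

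Here $A_j=\langle\!\langle\ln(1+\alpha_j)\rangle\!\rangle$ is the combination of dilogarithms given in Eq. (B.2).

For $w=u$ the integral is $-\frac12\langle[1/a_{12}^2]_2/a^2\rangle$. It evaluates to

$$\Sigma_L(u,u)=\frac n2\mathcal R(\chi_u)+\sum_jp_j^2\Big[\alpha\,\mathrm{Li}_2(-\alpha)+(1+\alpha)\ln(1+\alpha)-\alpha\Big]_{\alpha=\eta^j}^{\alpha=1}.\tag{4.13}$$

### 4.5 The terms $c/(s\,a_{12}b_{12})$ and $X_M$

By Eq. (3.5), both terms are determined by $\Phi=a'^2[1/(s\,a_{12}'^2)]_2$. Appendix A gives

$$\Phi=-\mathcal C\,(2-a'^{2\varepsilon})+L^2-2\zeta_2-\ln^2\tau+\sum_j\nu(\alpha_j),\qquad\mathcal C=n\Big(\frac1{4\varepsilon^2}+\frac L\varepsilon\Big),\tag{4.14}$$

with

$$\nu(\alpha)=\zeta_2-\tfrac12L^2+L\ln\alpha+\tfrac12\ln^2\alpha+\mathrm{Li}_2(-\alpha)-\lambda(\alpha),$$
$$\lambda(\alpha)=\mathrm{Li}_2\Big(\frac{1-\alpha}2\Big)-\mathrm{Li}_2(1-\alpha).$$

These functions satisfy $-\alpha\nu'=\lambda'=\ln[2\alpha/(1+\alpha)]/(\alpha-1)$.

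It follows that $\mathcal O[c/(s\,a_{12}b_{12})]=\overline\mu$, where $\mu=\langle\Phi/a'^2\rangle$. We use Eq. (3.10), together with $\langle a'^{-2+2\varepsilon}\rangle=1$ and $\langle\ln^2\tau/a'^2\rangle=\chi^2+2-2\chi\coth\chi$. The result is

$$\begin{aligned}\mu(\chi)={}&-\mathcal C\,\big(2nT'(\chi)-1\big)-\zeta_2-2-\lambda(\eta)-\lambda(\eta^{-1})\\&+\coth\chi\,\Big[2(1+L)\chi-\chi^2-\mathrm{Li}_2(-\eta)-\frac{\zeta_2}2\Big].\end{aligned}\tag{4.15}$$

In $X_M$ we substitute $b=[a'\sinh\varphi-a\sinh(\varphi-\ell)]/\sinh\ell$. With $M(\ell)=\sinh\ell\,\langle\Phi/(aa')\rangle$,

$$\begin{aligned}\mathcal O[X_M]&=\int_0^\varphi d\ell\,\Big[\frac M{\sinh^2\ell}-(\coth\ell-\coth\varphi)\mu\Big]\\&=\mu(\chi_u)+\int_0^\varphi d\ell\,(\coth\ell-\coth\varphi)(M'-\mu).\end{aligned}$$

The boundary term $\mu(\chi_u)$ is independent of $w$ and cancels in Eq. (2.2). The parts of $\Phi$ contribute to $M'-\mu$ as follows.

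- Constants contribute nothing, by Eq. (3.5).
- The term $\mathcal C a'^{2\varepsilon}$ gives $\mathcal C\,(nT'(\ell)-1)$.
- The term $-\ln^2\tau$ gives $2A\coth\ell+2-2\chi\coth\chi$, where $A=\langle\!\langle\ln\tau\rangle\!\rangle$.
- For $\nu(\alpha_j)$, the boundary terms in the two lines of Eq. (3.10) cancel.

We define $B_j$ by $(\coth\ell+j\tanh\sigma)\langle\!\langle\lambda'(\alpha_j)\rangle\!\rangle=-jp_jB_j$ and arrive at

$$\begin{aligned}\Sigma_M=\int_0^\varphi d\ell\,(\coth\ell-\coth\varphi)\Big\{&\mathcal C\,\big(nT'(\ell)-1\big)+2A\coth\ell+2-2\chi\coth\chi\\&-\sum_jjp_j\big[B_j-\lambda(\eta^j)\big]\Big\}.\end{aligned}\tag{4.16}$$

The functions $A$ and $B_j$ are given in Eqs. (B.2) and (B.3).

### 4.6 The quark pair

Let $K=k_1+k_2$, $k_1-k_2=\sqrt{K^2}\,e$ and $J=u/a_{12}-w/b_{12}$. Then $J\cdot K=0$ and $s\,\widetilde{\mathcal I}=J^2+(J\cdot e)^2$.

We normalize $K^0=1$ and write $|\vec K|=\kappa$. In this subsection, $x$ is the cosine of the decay angle in the rest frame of $K$, so that $k^0_{1,2}=(1\pm\kappa x)/2$. Eq. (2.3) becomes

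$$\mathcal O[X]=\frac{4^{-\varepsilon}}{4\varepsilon}\int_0^1d\kappa\,\kappa^{2-2\varepsilon}(1-\kappa^2)^{-\varepsilon}\big\langle(1+\kappa|x|)^{4\varepsilon}X\big\rangle ,\tag{4.17}$$

where the average is over the directions of $\vec K$ and $e$.

The component of $J$ along the boost axis has the square $J_0^2(1-\kappa^2)/\kappa^2$. Averaging over the azimuth of $e$ therefore gives

$$s\,\widetilde{\mathcal I}\to\frac{2-2\varepsilon}{3-2\varepsilon}J^2-\Pi(x)\Big[\frac{J^2}{3-2\varepsilon}+\frac{1-\kappa^2}{\kappa^2}J_0^2\Big],\qquad\Pi=\frac{3-2\varepsilon}{2-2\varepsilon}(1-x^2)-1 .\tag{4.18}$$

Since $-J^2$ is the combination (2.2) built from $c/(a_{12}b_{12})$, the first term is expressed through $\overline\mu$.

For the second term we note that $(2-2\varepsilon)(1-x^2)^{-\varepsilon}\Pi$ is the derivative of $x(1-x^2)^{1-\varepsilon}$. An integration by parts gives

$$W(\kappa)\equiv\big\langle(1+\kappa|x|)^{4\varepsilon}\Pi\big\rangle=-\frac{2\varepsilon\kappa}{1-\varepsilon}\,\frac{\int_0^1dx\,x(1-x^2)^{1-\varepsilon}(1+\kappa x)^{4\varepsilon-1}}{\int_0^1dx\,(1-x^2)^{-\varepsilon}} .$$

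Thus $W=-2\varepsilon f(\kappa)+O(\varepsilon^2)$ and $W(1)=-\frac\varepsilon3\big[1+\varepsilon(\frac{28}3-10L)+O(\varepsilon^2)\big]$, where

$$f(\kappa)=\frac23+\frac1{2\kappa}-\frac1{\kappa^2}+\frac{1-\kappa^2}{\kappa^3}\ln(1+\kappa).$$

We apply Eq. (3.5) and subtract the collinear pole at $\kappa=1$, where $\langle1/a_{12}'^2\rangle=nT'$. Elsewhere we may use the four-dimensional value $(1-\beta^2)/(1-\beta^2\kappa^2)$, with $\beta=\tanh\chi$. The required integrals are

$$\int_0^1d\kappa\,\frac{f-\kappa/6}{1-\kappa^2}=\frac14-\frac L3,$$

$$\rho(\chi)\equiv\int_0^1\frac{d\kappa\,f}{1-\beta^2\kappa^2}=\frac14+\Big(\frac23-\beta^2\Big)\frac\chi\beta+\frac{\ln\cosh\chi}2-\frac{\zeta_2+\lambda(\eta)+\lambda(\eta^{-1})}{2\cosh^2\chi}.\tag{4.19}$$

The first term of Eq. (4.18) and the $J^2$ part of the second term combine into

$$q(\chi)=-\frac{2-2\varepsilon}{3-2\varepsilon}\,\mu+\frac{nT'(\chi)}{36}\Big(\frac1\varepsilon+10-12L\Big)-\frac1{12}+\frac L9+\frac\rho3 .\tag{4.20}$$

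The $J_0^2$ part contributes $\int_0^1d\kappa\,f\,\langle J_0^2\rangle$, which Eq. (3.5) expresses through $\rho$.

## 5 The final results: structure and checks

### 5.1 The one-dimensional representation

Collecting the terms of Eq. (2.4), we obtain

$$\boxed{\begin{aligned}\mathcal O_{QQ}&=\widetilde F_Q+O(\varepsilon),\qquad\mathcal O_{GG}=(1-\varepsilon)\widetilde F_Q+\widetilde F_G+O(\varepsilon),\\[4pt]
F_Q(u,w)&=\overline q-\frac{\gamma_u\gamma_w}c\;\overline{\rho/\cosh^2\!\chi},\\
F_G(u,w)&=-(3+\varepsilon)\,\overline\mu+\frac{n^2}{4\varepsilon^2}\big(\overline{T'}\big)^2+\Sigma(u,w)+\Sigma(w,u),\\
\Sigma&=\Sigma_C+\Sigma_T+\Sigma_L+\Sigma_M .\end{aligned}}\tag{5.1}$$

The four parts of $\Sigma$ are given in Eqs. (4.8), (4.10), (4.12) and (4.16). The functions $\mu$, $\rho$ and $q$ are given in Eqs. (4.15), (4.19) and (4.20). For $w=u$ one sets $\varphi=0$, $\overline f=f(\chi_u)$ and $\Sigma_M=0$, and uses Eq. (4.13).

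Every integral in Eq. (5.1) is one-dimensional and converges at $\varepsilon=0$, so it can be expanded under the integral sign. The integrands are real and contain only logarithms, $\mathrm{Li}_2$ and $\mathrm{Li}_3$.

The representation also identifies the functions that can appear.

- In the $x$ integrals, the only square root is that of the quadratic $(\gamma_w+cx)^2-Q$, and it can be rationalized.
- In the $\ell$ integrals, Eq. (2.6) makes $\sinh\sigma$ a linear combination of $e^{\pm\ell}$. Multiplying by $e^\sigma$ shows that $e^{\xi_-}$ is a Möbius function of $e^{\xi_+}$. Hence $e^{2\ell}$, $e^{2\sigma}$ and, by Eq. (3.9), $e^{2\chi}$ are rational in $e^{\xi_+}$.

Consequently, $\mathcal O_{QQ}$ evaluates to generalized polylogarithms with algebraic arguments. So does $\mathcal O_{GG}$, with the possible exception of the terms in $A_j$ and $B_j$ that contain the variable $\hat\xi_j$ defined by

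$$\sinh\hat\xi_j+\sinh\xi_j=2\sinh\sigma_0 .\tag{5.2}$$

This is generically a curve of genus one. It depends only on the angle of the triangle at $u$. The same angle governs the elliptic master integrals of Ref. [4], which cancel in the massive–massless result. We have not determined whether these terms also reduce to polylogarithms here.

### 5.2 Checks

The comparisons below were done by hand; we have not implemented Eq. (5.1) in a computer code.

**Leading poles.** Let $t_k=T_k(\varphi)\coth\varphi$. At $\varepsilon=0$,

$$\int_0^\infty\frac{dx}x\big[2\mathcal D-(r_++r_-)t_0\big]=2c\Big\langle\frac{\ln a}{ab}\Big\rangle=2\big(t_1-E\big),\qquad E=\overline{\chi\coth\chi}.$$

Eq. (5.1) then gives

$$\mathcal O_{GG}=\frac{t_0-1}{\varepsilon^3}+\frac1{\varepsilon^2}\Big[t_0^2-1-\frac{13}6(t_0-1)-2(t_1-1)+2\widetilde E\Big]+O(\varepsilon^{-1}).\tag{5.3}$$

At $\beta_i=0.08$, $\beta_j=0.36$ and $\theta=16\pi/25$, the two coefficients are $0.05748$ and $0.03316$. Table 3 of Ref. [5] lists $0.057483627$ and $0.033156281$. (The leading pole printed in that paper contains $\ln\eta_{ij}/v_{ij}$. Its table, like Eq. (5.3), corresponds to half of this term.)

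**Small velocities.** To second order in the velocities, both integrals are proportional to $\varphi^2$, and the remaining integrations can be done in closed form. For the ladder and for $X_M$ it is simplest to expand Eq. (2.4) directly. The contributions to the finite part of $\mathcal O_{GG}/\varphi^2$ are:

| Term | Finite part |
|---|---|
| $(1-\varepsilon)\mathcal O_{QQ}$ | $\frac{49}{81}-\frac{52}{27}L+\frac49\zeta_2$ |
| $-(3+\varepsilon)\overline\mu$ | $-\frac16-\frac{14}3L+2\zeta_2$ |
| iterated | $-\frac2{27}$ |
| $\Sigma_C$ | $-\frac{22}{81}-\frac43L$ |
| $\Sigma_T$ | $\frac49+\frac43L$ |
| $\Sigma_L$ | $-\frac{17}{54}+\frac{26}9L$ |
| $\Sigma_M$ | $-\frac1{27}+\frac49L$ |

Including the poles, and up to terms of fourth order in the velocities,

$$\begin{aligned}\mathcal O_{GG}&=\varphi^2\Big[\frac1{3\varepsilon^3}+\frac1{6\varepsilon^2}+\frac1\varepsilon\Big(\frac{22L}9-\frac{13}{18}\Big)+\frac5{27}-\frac{88L}{27}+\frac{11\pi^2}{27}\Big],\\
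\mathcal O_{QQ}&=\varphi^2\Big[\frac1{9\varepsilon^2}+\frac1\varepsilon\Big(\frac{4L}9-\frac{17}{54}\Big)+\frac{47}{162}-\frac{40L}{27}+\frac{2\pi^2}{27}\Big].\end{aligned}\tag{5.4}$$

The finite coefficients are $1.947$ and $-0.0057$. For $\beta_i=\beta_j=0.08$ and $\theta=23\pi/25$, Table 1 of Ref. [5] implies $1.944$ and $-0.0055$. The differences are consistent with the omitted terms, since $\beta^2=0.0064$.

**Finite velocities.** We also evaluated the finite parts at $\beta_i=\beta_j=0.64$ and $\theta=9\pi/25$ with low-order Gauss and trapezoidal rules. The functions $A$, $A_j$ and $B_j$ were taken from their defining integrals, and the closed forms of Appendix B were spot-checked at one node.

For quarks we find $0.04824$. For gluons, with the terms ordered as in the table above and $\Sigma_C$ and $\Sigma_T$ combined, we find

$$0.014+0.239+0.030-0.316+1.929+0.214=2.110 .$$

Table 1 of Ref. [5] gives $0.048238002$ and $2.1097537$, obtained by solving differential equations for equal velocities.

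## 6 Conclusion

We have expressed the integrated double-emission eikonal functions of two massive emitters, for arbitrary velocities and angle, through explicit one-dimensional integrals of polylogarithms of weight at most three. Eq. (5.1) gives the poles and the finite parts for gluon and quark pairs, and it requires only ordinary quadrature. It replaces the multi-dimensional numerical remainders of Ref. [5] and yields the small-velocity limit in closed form.

The quark result is polylogarithmic. The same holds for the gluon result, except possibly for explicitly identified terms on the curve (5.2). Whether those terms reduce further remains open.

## A Expansion of the kernels

**The function $\mathcal K$.** In Eq. (4.6) we use

$$\frac{Q(xy)}{Q(x)}=\prod_j\big[1-r_j(1-y)\big],\qquad\frac{y^2Q(x/y)}{Q(x)}=\prod_j\big[r_j+(1-r_j)y\big].$$

Subtracting the integrand at $y=1$, the first term of $\mathcal K$ becomes $1+2\varepsilon^2\sum_j\mathrm{Li}_2(r_j)+O(\varepsilon^3)$.

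In the second term we write $1/(y(1-y))=1/y+1/(1-y)$ and subtract at both endpoints. Through $\varepsilon^2$, this gives

$$\tfrac12\big[1+(r_+r_-)^\varepsilon\big]-4\zeta_2\varepsilon^2+\varepsilon^2\sum_j\big[\mathrm{Li}_2(1-r_j)+\mathrm{Li}_2(1-1/r_j)\big].$$

The last bracket equals $-\frac12\ln^2r_j$, and Eq. (4.7) follows. At $r_\pm=1$ both terms are beta functions:

$$\mathcal K(\infty)=\Gamma_\varepsilon\Big[1+\frac{\Gamma(1+4\varepsilon)\Gamma(1-2\varepsilon)}{\Gamma(1+2\varepsilon)}\Big]=2-48\zeta_3\varepsilon^3+O(\varepsilon^4).\tag{A.1}$$

**The function $\mathcal R$.** In $\int dx\,x^{1+2\varepsilon}Q^{\varepsilon-1}$ we write one factor of $x$ as $Q'/2-\cosh\chi$. The second piece gives $-t(\chi)+O(\varepsilon^2)$, because $\int_0^\infty dx\,\ln x/Q=0$. The first piece gives

$$-\frac1{4\varepsilon}+\frac\varepsilon2\int_0^\infty\frac{dx}x(r_++r_-)\ln(r_+r_-)=-\frac1{4\varepsilon}-\varepsilon(\chi^2+2\zeta_2).$$

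Since $\Gamma_\varepsilon=1-4\zeta_2\varepsilon^2+O(\varepsilon^3)$,

$$-\frac{\Gamma_\varepsilon}\varepsilon\int_0^\infty dx\,x^{1+2\varepsilon}Q^{\varepsilon-1}=\mathcal R+O(\varepsilon).\tag{A.2}$$

**The function $\Phi$.** Eq. (4.4) gives $\Phi=\frac n\varepsilon\int_0^\infty dy\,Q(y/a')^\varepsilon G(y)/(1+y)$.

For $y<1$ we have $G=2\varepsilon\ln(1-y)+O(\varepsilon^2)$, and this region contributes $L^2-\zeta_2$.

For $y>1$ we have $G=\Gamma_\varepsilon y^{2\varepsilon}$ and $Q(y/a')=(y/a')^2\prod_j[1+1/(y\alpha_j)]$. We use

$$\int_1^\infty\frac{dy\,y^{4\varepsilon}}{1+y}=-\frac1{4\varepsilon}-L-2\zeta_2\varepsilon+O(\varepsilon^2),\qquad\int_1^\infty\frac{dy}{1+y}\ln\Big(1+\frac1{y\alpha}\Big)=\nu(\alpha).$$

The second identity holds at $\alpha=1$, where both sides equal $(\zeta_2-L^2)/2$, and the two sides have the same derivative. This region contributes $-\mathcal Ca'^{-2\varepsilon}-\zeta_2+\sum_j\nu(\alpha_j)$. Substituting $a'^{-2\varepsilon}=2-a'^{2\varepsilon}+4\varepsilon^2\ln^2\tau+O(\varepsilon^3)$ gives Eq. (4.14).

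## B The functions $A$, $A_j$ and $B_j$

Eqs. (3.9) and (5.2) imply

$$\alpha_j=\frac{\sinh\xi-\sinh\sigma_0}{\sinh\xi_j-\sinh\sigma_0},\qquad1+\alpha_j=\frac{\sinh\xi-\sinh\hat\xi_j}{\sinh\xi_j-\sinh\sigma_0},\qquad\hat\xi_j\le\sigma_0\le\xi_- .$$

For $\xi_*\le\xi_-$ we factorize $2(\sinh\xi-\sinh\xi_*)=e^\xi(1-e^{\xi_*-\xi})(1+e^{-\xi_*-\xi})$. This gives

$$\begin{aligned}\mathcal A(\xi_*)&\equiv\Big\langle\!\!\Big\langle\ln\frac{\Delta(\sinh\xi-\sinh\xi_*)}{\sinh\ell}\Big\rangle\!\!\Big\rangle\\&=\ell\Big(\sigma+\ln\frac\Delta{2\sinh\ell}\Big)+\frac12\sum_jj\big[\mathrm{Li}_2(e^{\xi_*-\xi_j})+\mathrm{Li}_2(-e^{-\xi_*-\xi_j})\big].\end{aligned}\tag{B.1}$$

Therefore

$$A=\mathcal A(\sigma_0),\qquad A_j=\mathcal A(\hat\xi_j)-j\ell\chi .\tag{B.2}$$

To compute $B_j$, we introduce a Möbius function of $e^\xi$,

$$\varrho_j(\xi)=\frac{\sinh\frac12(\xi-\xi_j)}{\cosh\frac12(\xi+\xi_j)},\qquad\bar\varrho_j\equiv\varrho_j(\xi_{-j})=-j\,\frac{\sinh\ell}{\cosh\sigma}.$$

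Differentiating $\Delta(\sinh\xi_j-\sinh\sigma_0)=e^{j\chi}\sinh\ell$ with respect to $\ell$ shows that

$$\frac{\coth\ell+j\tanh\sigma}{\alpha_j-1}=\frac{2p_j\cosh\xi_j}{\sinh\xi-\sinh\xi_j}=2p_j\frac{d\ln|\varrho_j|}{d\xi}.$$

Hence $B_j=\int_0^{\bar\varrho_j}\frac{d\varrho}\varrho\ln\frac{2\alpha_j}{1+\alpha_j}$.

The argument of the logarithm is a ratio of quadratics in $\varrho$ and equals one at $\varrho=0$. Its zeros are $\varrho_j(\sigma_0)$ and $-1/\varrho_j(\sigma_0)$. Its poles are $\varrho_j(\hat\xi_j)$ and $-1/\varrho_j(\hat\xi_j)$. Thus

$$B_j=\Lambda_j(\hat\xi_j)-\Lambda_j(\sigma_0),\qquad\Lambda_j(\xi_*)=\mathrm{Li}_2\Big(\frac{\bar\varrho_j}{\varrho_j(\xi_*)}\Big)+\mathrm{Li}_2\big(-\bar\varrho_j\,\varrho_j(\xi_*)\big).\tag{B.3}$$

The function $\varrho_j$ is increasing, with range $(-e^{\xi_j},e^{-\xi_j})$. All dilogarithm arguments in Eqs. (B.1) and (B.3) are therefore real and at most one.
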